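\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A criterion for sum formulas of multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, in every depth, the weighted sum formulas of multiple zeta
values whose coefficients are exponential polynomials with rational bases.
A formula of order $n$ is valid in all large weights if and only if finitely
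many explicit relations of weight less than $n$ are valid.
For $n\leq 5$, this determines all such formulas unconditionally.
The proof combines partial fractions with a difference equation.
\end{abstract}

\maketitle

\section{Introduction}
Many of the known linear relations among the multiple zeta values
\[\zeta(k_1,\ldots,k_r)=\sum_{0<m_1<\cdots<m_r}
\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}\]
have one shape in all weights $k=k_1+\cdots+k_r$.
The prototypes are the formula
\begin{equation}\label{eq:GZ}
\sum_{\substack{k_1+\cdots+k_r=k\\ k_r\geq 2}}\zeta(k_1,\ldots,k_r)=\zeta(k)
\qquad(k>r)
\end{equation}
of Granville \cite{Gr} and Zagier, and the formula
\begin{equation}\label{eq:OZ}
\sum_{\substack{k_1+k_2=k\\ k_2\geq 2}}2^{k_2}\zeta(k_1,k_2)=(k+1)\zeta(k)
\qquad(k>2)
\end{equation}
of Ohno-Zudilin \cite{OZ}. Other such \emph{sum formulas}, involving powers,
polynomials, parity conditions or lower bounds on the $k_i$, were found in
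\cite{Oh,GKZ,GX,M1,GLZ}; see \cite{Zh} for a survey.

These results leave open the problem of finding all sum formulas.
Wan \cite{Wa} gave experimental evidence that the known formulas of depth two
almost exhaust the simple ones, and reported that a search for further simple
formulas of depth three had been unsuccessful. We know of no earlier
completeness theorem. The difficulty is that one has to prove that certain
relations among real numbers do \emph{not} hold, while the dimension conjecture
for multiple zeta values is open. In this paper we give a necessary and
sufficient condition, in every depth, for coefficients which are exponential
polynomials with rational bases. No conjecture is assumed.

Let us fix the notation. We write $\N=\{1,2,\ldots\}$.
If a nested sum, truncated at $M$, equals $P(\log M+\gamma)+o(1)$ for a
polynomial $P$, we call $P(0)$ its regularized value and write $\reg\sum$.
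This extends $\zeta$ to the case $k_r=1$, as in \cite{IKZ};
for example, $\zeta(1)=0$.
A \emph{word} is a symbol $x=[a_1,\ldots,a_r;j_1,\ldots,j_r]$ with
$a_i\in\Q$ and $j_i\in\N$, regarded as a string of letters $[a_i;j_i]$.
We call the $a_i$ its \emph{bases}, $r$ its \emph{depth}, and
$\lvert x\rvert=j_1+\cdots+j_r$ its \emph{order}.
The $j_i$ are omitted when they are all $1$. Put
\[S_k(x)=\sum_{\substack{k_1+\cdots+k_r=k\\ k_i\geq j_i}}
\Biggl(\prod_{i=1}^r\binom{k_i-1}{j_i-1}a_i^{k_i-j_i}\Biggr)
\zeta(k_1,\ldots,k_r),\]
where $0^0=1$ and $S_k(\emptyset)=\delta_{k,0}$, and extend $S_k$ to
$\C$-linear combinations of words. In this way we obtain every coefficient
which is built from polynomials in the $k_i$ and powers $a^{k_i}$ with $a\in\Q$.
The letter $[0;j]$ imposes the condition $k_i=j$, so lower bounds such as
$k_r\geq 2$ can be expressed as well.

We shall prove the following theorem.

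\begin{thm}\label{thm:main}
Fix $n\in\N$ and a finite subset of $\Q$, and let $V$ be the span of the words
of order $\leq n$ with bases in this set. One can compute finitely many linear
maps $\rho_i$, defined over $\Q$, each from $V$ to the space of formal linear
combinations of indices of one weight $<n$, such that the following are
equivalent for $c\in V$:
\begin{enumerate}
\item[(a)] $S_k(c)=0$ for all sufficiently large $k$;
\item[(b)] $S_k(c)=0$ for all $k>n$;
\item[(c)] $\zeta(\rho_i(c))=0$ for all $i$.
\end{enumerate}
\end{thm}

The bound on the weight is the best possible. Indeed, if $\rho$ is any
combination of indices of weight $n-1$, the harmonic product expresses
$\zeta(\rho)\zeta(k-n+1)$ as $S_k(c)$ with $c$ of order $\leq n$.
Thus a knowledge of all sum formulas of order $\leq n$ is equivalent to
a knowledge of the linear relations in each weight $<n$.
Since every multiple zeta value of weight $w=2,3,4$ is a known rational multiple
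of $\zeta(w)$, we obtain:

\begin{cor}\label{cor:five}
If $n\leq 5$, the sum formulas in $V$ are exactly the solutions of a computable
finite system of linear equations with rational coefficients.
In particular, this applies to all formulas of depth $\leq 5$ whose coefficients
are linear combinations of products $a_1^{k_1-1}\cdots a_r^{k_r-1}$ with
$a_i\in\Q$.
\end{cor}

\bigbreak

Multiplying all bases by $d$ multiplies $S_k(x)$ by $d^{k-\lvert x\rvert}$.
Hence we may assume that the bases are integers.
When they are also non-negative, the criterion is easy to write down.

Let $q\in\N$. A nonempty word is an \emph{increasing} (resp.\ \emph{decreasing})
\emph{$q$-block} if its bases are congruent modulo $q$ and strictly increasing
(resp.\ strictly decreasing). For a block $b=[a_1,\ldots,a_l;j_1,\ldots,j_l]$, put
\begin{equation}\label{eq:mu}
\mu(b)=\sum_{a,j}\gamma_{a,j}[a;j],\qquad\text{where}\quad
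\prod_{i=1}^l\frac{1}{(X-a_i)^{j_i}}=\sum_{a,j}\frac{\gamma_{a,j}}{(X-a)^j}.
\end{equation}
For a word $x$ with non-negative integer bases, we define
\[D_qx=\sum_{x=b_1\cdots b_s}\mu(b_1)\cdots\mu(b_s),\qquad
U_qx=\sum_{x=b_0b_1\cdots b_s}\varepsilon(b_0)\mu(b_1)\cdots\mu(b_s).\]
The products are concatenations. In $D_q$, the $b_i$ are decreasing $q$-blocks.
In $U_q$, the words $b_1,\ldots,b_s$ ($s\geq 0$) are increasing $q$-blocks,
$b_0$ is either empty or an increasing block whose bases are positive multiples
of $q$, and $\varepsilon(b_0)$ is the product of $(-a)^{-j}$ over the letters
$[a;j]$ of $b_0$. Both operators differ from the identity by terms which lower
the order. So we can write
\[D_q^{-1}U_q=1+\partial_{q,1}+\partial_{q,2}+\cdots,\]
where $\partial_{q,s}$ lowers the order by exactly $s$.
Note that $\partial_{q,s}x=0$ if $q$ exceeds all bases of $x$. Finally, put
\[\nu(x)=\sum_{x=b_1\cdots b_s}\zeta(\lvert b_1\rvert,\ldots,\lvert b_s\rvert),\]
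summed over the factorizations into decreasing $1$-blocks.
This is a sum of multiple zeta values of weight $\lvert x\rvert$.

\begin{thm}\label{thm:positive}
Let $c$ be a linear combination of words of order $\leq n$ with non-negative
integer bases. Write $D_1^{-1}c=c_0+\cdots+c_n$, where $c_m$ consists of words of
order $m$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $S_k(c)=0$ for infinitely many $k$;
\item[(b)] $S_k(c)=0$ for all $k>n$;
\item[(c)] $\nu(\partial_{q_1,s_1}\cdots\partial_{q_l,s_l}c_m)=0$
for all $m$, all $l\geq 1$ and all $q_i,s_i\in\N$.
\end{enumerate}
\end{thm}

For example, $x_r=[1,\ldots,1,1]-[1,\ldots,1,0]$, of depth $r\geq 2$, satisfies
$U_1x_r=D_1x_r=x_r-x_{r-1}$. So (c) holds for $c=x_r-x_{r-1}$, which gives
\eqref{eq:GZ}. Similarly, $[1,2]-[1,0]-\frac12[1;2]$ is killed by every
$\partial_{q,s}$, which gives \eqref{eq:OZ}.

In the opposite direction, we get two results on the questions raised by Wan.
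We say that $c$ \emph{has a closed form} if $S_k(c)=f(k)\zeta(k)$ for infinitely
many $k$, where $f(k)$ is a finite sum $\sum_af_a(k)a^k$ with polynomials $f_a$
and positive rational numbers $a$.

\begin{cor}\label{cor:double}
A linear combination of the words $[a,b]$ with $a,b\in\Q_{\geq 0}$ has a closed
form if and only if it lies in the span of the double shuffle elements
\begin{equation}\label{eq:DS}
[a,a+b]+[b,a+b]-[a,b]-[b,a],\qquad [a,0]+[0,a]\qquad(a,b\in\Q_{\geq 0}).
\end{equation}
\end{cor}

\begin{cor}\label{cor:single}
Let $r\geq 2$ and $a_1,\ldots,a_r\in\Q_{>0}$. If the sum
\[\sum_{\substack{k_1+\cdots+k_r=k\\ k_r\geq 2}}
a_1^{k_1-1}\cdots a_r^{k_r-1}\zeta(k_1,\ldots,k_r)\]
has a closed form, then either $a_1=a_{r-1}=a_r$, or $r=2$ and $a_2=2a_1$.
Hence, if $r\leq 3$ or if the sequence $(a_i)$ is monotone, \eqref{eq:GZ} and
\eqref{eq:OZ} are the only such formulas up to scaling.
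\end{cor}

We do not treat irrational bases. In particular, congruence conditions on the
$k_i$ modulo $6$, as in \cite{M2}, are outside the scope of our theorems.

\bigbreak

Partial fractions were used to prove sum formulas by Granville \cite{Gr} and,
for multiple $L$-values, by Yamamoto \cite{Ya}. We use them to move the
boundary of the range of summation. This gives a difference equation which
factors into wall-crossing operators, a structure familiar from the work of
Okounkov-Smirnov \cite{OS}. The idea of detecting relations among nested sums
through the poles of rational solutions of difference equations is found in
Karr \cite{Ka}. The argument has four steps:
\begin{enumerate}
\item[(i)] Deform the generating function of $S_k(x)$ by a real parameter and
compute its jumps (Proposition \ref{prop:wall}).
\item[(ii)] Show that each jump preserves the relations
(Proposition \ref{prop:constant}), and deduce Theorem \ref{thm:positive}.
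\item[(iii)] Remove the negative bases (Proposition \ref{prop:negative}),
and deduce Theorem \ref{thm:main}.
\item[(iv)] Derive Corollaries \ref{cor:double} and \ref{cor:single}.
\end{enumerate}

\section{First step}
We begin with a uniform version of the usual regularization.

\begin{lem}\label{lem:reg}
Let $\alpha_i\in\R$, $j_i\in\N$ and $z_i\in\C$ for $i=1,\ldots,r$.
Let $R\geq 2$ and $\delta>0$, and suppose that $\lvert z_i\rvert\leq R$ and
$\lvert p-z_i\rvert\geq\delta$ for all positive $p\in\alpha_i+\Z$.
Then there is a polynomial $P(T)$ of degree $\leq r$, in which the coefficient
of $T^i$ is $O(\log^{r-i}R)$, such that
\[\sum_{\substack{0<p_1<\cdots<p_r<M\\ p_i\in\alpha_i+\Z}}\
\prod_{i=1}^r\frac{1}{(p_i-z_i)^{j_i}}
=P(\log M+\gamma)+O\biggl(\frac{R\log^rM}{M}\biggr)\]
for $M\geq 2R$. The implied constants depend only on $\delta$ and
$j_1,\ldots,j_r$.
\end{lem}
\begin{proof}
The case $r=0$ is clear. Let $r\geq 1$, and let $Q$ be the polynomial for the
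first $r-1$ variables.
Since $\sum_{0<p<2R}\lvert p-z_i\rvert^{-j_i}=O(\log R)$, the terms with $p_r<2R$
contribute $O(\log^rR)$. The terms with a given $p_r=p\geq 2R$ contribute
\[\delta_{j_r,1}\int_p^{p+1}Q(\log s+\gamma)\frac{ds}{s}
+O\biggl(\frac{R\log^{r-1}p}{p^2}\biggr).\]
The error terms form a convergent series, whose sum is $O(\log^{r-1}R)$ and whose
tail from $M$ onwards is $O(RM^{-1}\log^{r-1}M)$.
Adding the integrals, we get the assertion.
\end{proof}

The coefficients of $P$ are obtained successively as locally uniform limits.
Hence regularized sums are meromorphic in the $z_i$, and regularization
commutes with Taylor expansion. By the maximum principle, the order of a pole
is at most the largest order which occurs in a single term.
Moreover, regularization is linear and multiplicative, and it is unchanged if
$M$ is shifted by a constant.

In particular, the generating function $F(c;t)=\sum_{k\geq 0}S_k(c)t^k$ is
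meromorphic on $\C$, and for a word $x$ we have
\[F(x;t)=\reg\sum_{0<m_1<\cdots<m_r}\
\prod_{i=1}^r\Bigl(\frac{t}{m_i-a_it}\Bigr)^{j_i}.\]
If we decompose a product of two such sums according to the relative position of
the variables, and use partial fractions where two variables coincide, we get
\begin{equation}\label{eq:product}
F(x;t)F(y;t)=F(c;t).
\end{equation}
Here $c$ is a $\Q$-linear combination of words of order
$\leq\lvert x\rvert+\lvert y\rvert$, whose bases occur in $x$ or $y$.

Until the end of the next section, we fix $n,A\in\N$, and denote by $W$ the
$\C$-span of the words of order $\leq n$ with bases in $\{0,1,\ldots,A\}$.
This space is finite-dimensional and stable under $U_q$ and $D_q$.
For a word $x\in W$ and $\theta\in\R$, put
\[Z_\theta(x;t)=\reg
\sum_{\substack{m_1,\ldots,m_r\in\Z\\ 0<m_1-a_1\theta<\cdots<m_r-a_r\theta}}\
\prod_{i=1}^r\frac{1}{(m_i-a_it)^{j_i}},\qquad Z_\theta(\emptyset;t)=1,\]
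where the truncation is $m_r-a_r\theta<M$.
We extend $Z_\theta$ linearly to $W\otimes\C(t)$.
The substitution $m_i\mapsto m_i+a_i$ shows that
\begin{equation}\label{eq:shift}
Z_{\theta+1}(x;t+1)=Z_\theta(x;t).
\end{equation}

We call a rational number with denominator $\leq A$ a \emph{wall}, and all other
real numbers \emph{generic}. The range of summation, and hence $Z_\theta$, does
not change between two consecutive walls. The subscripts $w-$ and $w+$ will refer
to the intervals immediately to the left and to the right of a wall $w$.

If $T$ is $U_q$ or $D_q$, and $T_s$ is its component which lowers the order by
$s$, we put $T(u)=\sum_su^{-s}T_s$. We also put
\[R_q(u)=D_q(u)^{-1}U_q(u)=1+\sum_{s\geq 1}u^{-s}\partial_{q,s}.\]

\begin{prop}\label{prop:wall}
Let $w$ be a wall with denominator $q$, and put $u=t-w$. Then
\begin{equation}\label{eq:sides}
Z_{w-}(x;t)=Z_w(U_q(u)x;t),\qquad Z_{w+}(x;t)=Z_w(D_q(u)x;t)
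\end{equation}
for $x\in W$. Consequently,
\begin{equation}\label{eq:wall}
Z_{w-}(x;t)=Z_{w+}(R_q(u)x;t).
\end{equation}
\end{prop}
\begin{proof}
Let $x$ be a word. Put $p_i=m_i-a_iw$ and $p_0=a_0=0$, so that
$m_i-a_it=p_i-a_iu$. For $\theta=w-\eta$ with small $\eta>0$, we have
$m_i-a_i\theta=p_i+a_i\eta$. Hence the range of summation is
\[0=p_0\leq p_1\leq\cdots\leq p_r,\]
where $p_{i-1}=p_i$ is allowed only if $a_{i-1}<a_i$.
The cosets $\Z-a_{i-1}w$ and $\Z-a_iw$ coincide if $a_{i-1}\equiv a_i\pmod q$,
and are disjoint otherwise. Therefore, grouping the equal $p_i$ gives exactly the
factorizations $x=b_0b_1\cdots b_s$ in the definition of $U_q$.
The block $b_0$, on which $p_i=0$, contributes
$\varepsilon(b_0)u^{-\lvert b_0\rvert}$.
By \eqref{eq:mu}, a block $b$ on which $p_i=p>0$ contributes
\[\prod_i\frac{1}{(p-a_iu)^{j_i}}
=\sum_{a,j}\frac{\gamma_{a,j}\,u^{j-\lvert b\rvert}}{(p-au)^j}.\]
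This proves the first identity of \eqref{eq:sides} for the sums truncated at
$M\in\frac1q(\N+\frac12)$, and hence for the regularized sums.

For $\theta=w+\eta$, the equality $p_{i-1}=p_i$ is allowed only if $a_{i-1}>a_i$.
Since $a_1\geq 0$, there is no block with $p_i=0$, and we obtain the second
identity in the same way.
\end{proof}

In the case $w=0$, the description of the range and \eqref{eq:sides} give
\begin{equation}\label{eq:zero}
Z_{0+}(x;0)=\nu(x),\qquad F(c;t)=\sum_{m=0}^nt^mZ_{0+}(c_m;t),
\end{equation}
where the $c_m$ are as in Theorem \ref{thm:positive}.

\section{Second step}
We now study the spaces of relations
\[\cN_\theta=\{c\in W\otimes\C(t)\mid Z_\theta(c;t)=0\}.\]

\begin{prop}\label{prop:constant}
There is a subspace $K\subset W$, stable under all $\partial_{q,s}$, such that
$\cN_\theta=K\otimes\C(t)$ for every generic $\theta$.
\end{prop}
\begin{proof}
By \eqref{eq:wall}, we have $\cN_{w+}=R_q(t-w)\cN_{w-}$.
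So $d=\dim\cN_\theta$ is the same for all generic $\theta$, and we may assume
$d>0$. Choose a total ordering of the words which refines the ordering by
$\lvert x\rvert$. Take a basis of $\cN_\theta$ whose elements have leading
coefficient $1$ and strictly increasing leading words, and let
\[v_\theta(t)\in\Bigl(\bigwedge\nolimits^dW\Bigr)\otimes\C(t)\]
be its exterior product. Two such bases differ by a unitriangular matrix, so
$v_\theta$ is well defined. Since $R_q(t-w)$ preserves leading terms,
\eqref{eq:wall} and \eqref{eq:shift} imply
\begin{equation}\label{eq:v}
v_{w+}(t)=\Bigl(\bigwedge\nolimits^dR_q(t-w)\Bigr)v_{w-}(t),\qquad
v_{\theta+1}(t)=v_\theta(t-1).
\end{equation}

We claim that $v_\theta$ has no pole in $\C$. Fix $t_0\in\C$.
Both $R_q(t-w)$ and its inverse are polynomials in $(t-w)^{-1}$.
Thus, for $w\neq t_0$, the vector $v_{w+}$ is regular at $t_0$ if and only if
$v_{w-}$ is. On the other hand, $v_{\theta+N}(t)=v_\theta(t-N)$ is regular at $t_0$
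for all integers $N$ of large absolute value. We can choose the sign of $N$ so
that $t_0$ is not a wall between $\theta$ and $\theta+N$. The claim follows.

Hence $v_\theta$ is a polynomial. Let $e$ be its degree and $v\neq 0$ its leading
coefficient. Crossing the walls between $\theta$ and $\theta+1$, we get from
\eqref{eq:v}
\[v_\theta(t-1)=\bigl(1+Bt^{-1}+O(t^{-2})\bigr)v_\theta(t)\qquad(t\to\infty).\]
The operator $B$ lowers the total order on $\bigwedge^dW$, so it is nilpotent.
The coefficients of $t^{e-1}$ give $Bv=-ev$, and therefore $e=0$.

Thus $\cN_\theta=\{c\mid c\wedge v=0\}$ is defined by constant equations, that
is, $\cN_\theta=K_\theta\otimes\C(t)$ for a subspace $K_\theta\subset W$.
If $c\in K_{w-}$, then
\[c+\sum_{s\geq 1}(t-w)^{-s}\partial_{q,s}c\in K_{w+}\otimes\C(t),\]
so $c$ and all $\partial_{q,s}c$ belong to $K_{w+}$.
As the dimensions are equal, $K=K_\theta$ is independent of $\theta$.
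Taking $w=1/q$ for $q\leq A$, we see that it is stable under all
$\partial_{q,s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Choose $A$ so that $c\in W$. Clearly (b) implies (a).

Assume (a). The poles of $F(c;t)$ lie in $L^{-1}\N$, where $L=A!$.
If there were a smallest pole $t_0$, of order $h$, we would have
$S_k(c)\sim Ck^{h-1}t_0^{-k}$ with $C\neq 0$, contrary to (a).
So $F(c;t)$ is entire. By Lemma \ref{lem:reg}, it is $O(R^n\log^nR)$ on the
circles $\lvert t\rvert=R$ with large $R\in L^{-1}(\N+\frac12)$.
Hence it is a polynomial of degree $\leq n$, which is (b).

Assume (b). By \eqref{eq:zero}, we have
\[\sum_{m=0}^nt^m\bigl(c_m-S_m(c)\,\emptyset\bigr)\in\cN_{0+}=K\otimes\C(t).\]
So $c_m-S_m(c)\,\emptyset\in K$ for each $m$.
The operators $\partial_{q,s}$ preserve $K$ and kill $\emptyset$, and $\nu$
vanishes on $K$ by \eqref{eq:zero}. This gives (c).

Finally, let $y\in W$ consist of words of order $m$, and suppose that $\nu$
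vanishes on its image under every nonempty product of the $\partial_{q,s}$.
We show by induction on $m$ that
\begin{equation}\label{eq:const}
Z_\theta(y;t)=\nu(y)\qquad\text{for all generic $\theta$}.
\end{equation}
This is clear for $m=0$. In general, the induction hypothesis gives
$Z_\theta(\partial_{q,s}y;t)=0$. By \eqref{eq:wall}, $Z_\theta(y;t)$ is then
independent of the generic $\theta$, and by \eqref{eq:shift} it has period $1$ in
$t$. But $Z_{0+}(y;t)$ is holomorphic and $O(\log^n(2+\lvert t\rvert))$ on
$\re t\leq 0$, by Lemma \ref{lem:reg}. Hence it is an entire function of
logarithmic growth, and so it is equal to the constant $Z_{0+}(y;0)=\nu(y)$.
If (c) holds, we can apply \eqref{eq:const} to each $c_m$, and
\eqref{eq:zero} gives $F(c;t)=\sum_m\nu(c_m)t^m$. This is (b).
\end{proof}

\section{Third step}
To treat negative bases, we use the function
\[H(z_1,\ldots,z_r)=\reg\sum_{0<m_1<\cdots<m_r}
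\frac{1}{(m_1-z_1)\cdots(m_r-z_r)}.\]
Let $\ell,\ell_i$ denote nonzero linear forms in the variables with integer
coefficients. We assign weight $2$ to $\pi^2$, weight $1$ to $1/\ell$ and
$\pi\cot\pi\ell$, and weight $s$ to $H(\ell_1,\ldots,\ell_s)$.
We write $f\equiv_rg$ if $f-g$ is a $\Q$-linear combination of products of these
functions, of total weight $r$, in which every factor $H$ has fewer than $r$
arguments.

The next lemma is a form of the cyclic symmetry of Goncharov \cite{Go}.
Since we need to control the remaining terms, we include a proof.
It follows the reduction of multitangent functions in Bouillot \cite{Bo}.

\begin{lem}\label{lem:cyclic}
For $r\geq 1$, we have
\[H(z_1-z_0,\ldots,z_r-z_0)\equiv_rH(z_0-z_r,\ldots,z_{r-1}-z_r),\]
and only linear forms in the differences $z_i-z_j$ occur in the remaining terms.
\end{lem}
\begin{proof}
Assume that $z_1,\ldots,z_r$ are distinct modulo $\Z$, and let $T(s)$ be the
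regularized value of
\[\sum_{-M<m_1<\cdots<m_r<M}\ \prod_{i=1}^r\frac{1}{m_i+s-z_i}.\]
Separating the negative, zero and positive $m_i$, we get
\begin{equation}\label{eq:T}
\begin{split}
T(s)&=\sum_{i=0}^r(-1)^iH(s-z_i,\ldots,s-z_1)H(z_{i+1}-s,\ldots,z_r-s)\\
&\quad+\sum_{i=1}^r\frac{(-1)^{i-1}}{s-z_i}
H(s-z_{i-1},\ldots,s-z_1)H(z_{i+1}-s,\ldots,z_r-s).
\end{split}
\end{equation}
The function $T$ has period $1$. Its poles are simple and lie in the cosets
$z_i+\Z$, with residues
\[\tau_i=(-1)^{i-1}H(z_i-z_{i-1},\ldots,z_i-z_1)H(z_{i+1}-z_i,\ldots,z_r-z_i).\]
For $0\leq\re s\leq 1$ and $\lvert\im s\rvert\to\infty$, Lemma \ref{lem:reg} gives
$T(s)=O(\log^r\lvert s\rvert)$, uniformly for all $z$ with
$\lvert z_i\rvert\leq\lvert\im s\rvert/2$. By Liouville's theorem,
\begin{equation}\label{eq:cot}
T(s)=\kappa+\sum_{i=1}^r\tau_i\,\pi\cot\pi(s-z_i)
\end{equation}
with $\kappa$ independent of $s$. By Cauchy's estimate in the $z_i$, the limits
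of $T(s)$ as $\im s\to\pm\infty$ are the same as for $z_1=\cdots=z_r=0$.
In that case $T(s)$ is the coefficient of $y^r$ in
\[\lim_{M\to\infty}\prod_{\lvert m\rvert<M}\Bigl(1+\frac{y}{m+s}\Bigr)
=\cos\pi y+\cot\pi s\,\sin\pi y.\]
Hence $\kappa$ and $\sum_i\tau_i$ are the coefficients of $y^r$ in $\cos\pi y$ and
$\pi^{-1}\sin\pi y$, respectively.

Comparing \eqref{eq:T} and \eqref{eq:cot} at $s=0$, we obtain
\[H(z_1,\ldots,z_r)\equiv_r(-1)^{r-1}H(-z_r,\ldots,-z_1).\]
The formula for $\sum_i\tau_i$, applied to the $r+1$ variables $z_0,\ldots,z_r$,
gives
\[H(z_1-z_0,\ldots,z_r-z_0)\equiv_r(-1)^{r-1}H(z_r-z_{r-1},\ldots,z_r-z_0).\]
The lemma follows by combining these two relations.
\end{proof}

Let $\cF_n$ be the $\Q$-span of the functions
\begin{equation}\label{eq:span}
(\pi t)^e\cot(\pi l_1t)\cdots\cot(\pi l_ht)\,F(y;t),
\end{equation}
where $l_i\in\N$, $0\leq h\leq e$, $h\equiv e\pmod 2$, and $y$ is a word with
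non-negative integer bases such that $e+\lvert y\rvert\leq n$.
By \eqref{eq:product}, we have $\cF_m\cF_n\subset\cF_{m+n}$.

\begin{prop}\label{prop:negative}
For every word $x$ with integer bases, $F(x;t)$ belongs to
$\cF_{\lvert x\rvert}$. An expression in terms of the functions \eqref{eq:span}
can be computed.
\end{prop}
\begin{proof}
We argue by induction on the depth $r$, the case $r=0$ being clear.
Let $a_1,\ldots,a_r$ be the bases, put $a_0=z_0=0$, and choose $p$ such that
$a_p=\min(a_0,\ldots,a_r)$. Iterating Lemma \ref{lem:cyclic}, we have
\begin{equation}\label{eq:rotate}
H(z_1,\ldots,z_r)\equiv_r
H(z_{p+1}-z_p,\ldots,z_r-z_p,z_0-z_p,\ldots,z_{p-1}-z_p).
\end{equation}
Take $(y_1,\ldots,y_r)\in\Q^r$ at which none of the linear forms occurring in
\eqref{eq:rotate} vanishes. We substitute $z_i=(a_i+\eta y_i)t$, multiply by
$t^r$, and expand in $\eta$.

Let us say that a Laurent series $\sum_hg_h(t)\eta^h$ is of \emph{class $e$} if
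$g_h\in\cF_{e+h}$ for all $h$. Classes add under multiplication.
The function $(\pi t)^2$ is of class $2$.
For $b\in\Z$ and $b'\in\Q^\times$, the functions $(b+\eta b')^{-1}$ and
$\pi t\cot\bigl(\pi(b+\eta b')t\bigr)$ are of class $1$, whether $b$ is zero or not.
Moreover,
\[t^sH\bigl((b_1+\eta b_1')t,\ldots,(b_s+\eta b_s')t\bigr)
=\sum_{j_1,\ldots,j_s\geq 1}\prod_{i=1}^s(\eta b_i')^{j_i-1}
F([b_1,\ldots,b_s;j_1,\ldots,j_s];t).\]
This is of class $s$ if all $b_i\geq 0$, and also if $s<r$ by the induction
hypothesis. By the choice of $p$, it follows from \eqref{eq:rotate} that
$t^rH(z_1,\ldots,z_r)$ is of class $r$. In other words,
\[\sum_{j_1+\cdots+j_r=n}y_1^{j_1-1}\cdots y_r^{j_r-1}
F([a_1,\ldots,a_r;j_1,\ldots,j_r];t)\in\cF_n\]
for all $n$. Since the points $(y_1,\ldots,y_r)$ are Zariski dense, each term
belongs to $\cF_n$ by interpolation. All these operations are effective.
\end{proof}

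\begin{lem}\label{lem:indep}
Let $g_0,\ldots,g_N$ be rational functions of $e^{2\pi it}$ which are linearly
independent over $\C$. Let $G_0,\ldots,G_N$ be holomorphic and of polynomial growth
on $\re t\leq 0$. If $\sum_ig_iG_i=0$, then all $G_i$ vanish.
\end{lem}
\begin{proof}
Clearing denominators, we get a finite sum $\sum_je^{2\pi ijt}G_j^*(t)=0$, where
the $G_j^*$ span the same space as the $G_i$. Suppose that $J$ is the largest
index with $G_J^*\neq 0$. Then $G_J^*(-iy)=O(e^{-\pi y})$ as $y\to+\infty$.
For a large integer $C$, the function $G=(1-t)^{-C}G_J^*$ is bounded on the
half-plane, and
\[\int_{-\infty}^\infty\frac{\log\lvert G(iy)\rvert}{1+y^2}\,dy=-\infty.\]
This is impossible for a nonzero bounded holomorphic function
(see \cite[Chapter III]{Ko}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that the bases are integers. Apply Proposition \ref{prop:negative}
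to each word in $V$. Choose a $\Q$-basis $g_0=1,g_1,\ldots,g_N$ of the span of $1$
and the products of cotangents which occur, such that each $g_i$ is even or odd.
The even ones lie in $\Q(e^{2\pi it})$ and the odd ones in $i\Q(e^{2\pi it})$.
So the basis can be computed, and it is linearly independent over $\C$.

Put $e_0=0$. For $i\geq 1$, put $e_i=1$ if $g_i$ is odd and $e_i=2$ if it is even.
Using $(\pi t)^2=6F([0;2];t)$ and \eqref{eq:product}, we can write
\[F(c;t)=\sum_{i=0}^N(\pi t)^{e_i}g_i(t)F(c^{(i)};t).\]
Here $c\mapsto c^{(i)}$ is a computable linear map defined over $\Q$, and
$c^{(i)}$ has non-negative integer bases and order $\leq n-e_i$.

By Lemmas \ref{lem:reg} and \ref{lem:indep}, $F(c;t)$ is a polynomial if and only
if $F(c^{(0)};t)$ is a polynomial and $F(c^{(i)};t)=0$ for all $i\geq 1$.
By Theorem \ref{thm:positive}, this holds if and only if every $c^{(i)}$ satisfies
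the condition (c) of that theorem and
\[S_k(c^{(i)})=0\qquad(1\leq i\leq N,\ 0\leq k<n).\]
These are finitely many linear relations, each in one weight $<n$, and we take
them as the $\rho_i$. When they hold, $F(c;t)=F(c^{(0)};t)$ has degree $\leq n$.
\end{proof}

\section{Fourth step}
In both corollaries we may assume that all bases, including those of $f$, are
integers. Then $f(k)\zeta(k)=S_k(d)$ for all large $k$, where $d$ is a combination
of letters $[a;j]$ with $a>0$. These letters are fixed by $D_1$, and
$\partial_{q,1}[a;j]=0$ for $j\geq 2$.
Suppose that $x$ consists of words of order $r\geq 2$ and has a closed form.
The component of $D_1^{-1}(x-d)$ of order $r$ is
\begin{equation}\label{eq:top}
x-\sum_{a>0}\lambda_a[a;r]
\end{equation}
for some $\lambda_a\in\C$. Hence Theorem \ref{thm:positive} gives
\begin{equation}\label{eq:necessary}
\nu(\partial_{q,1}x)=\nu(\partial_{q',1}\partial_{q,1}x)=0\qquad(q,q'\in\N).
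\end{equation}
Put $\phi_q(a)=1/\lvert a\rvert$ if $a$ is a nonzero multiple of $q$, and
$\phi_q(a)=0$ otherwise. Let $y=[a_1,\ldots,a_r]$, and let $y_i$ be $y$ with its
$i$-th letter deleted. Since $\mu([a,b])=([a]-[b])/(a-b)$, we have
\begin{equation}\label{eq:partial}
-\partial_{q,1}y=\phi_q(a_1)y_1+\sum_{i=2}^r\phi_q(a_i-a_{i-1})(y_i-y_{i-1}).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:double}]
For $k>2$, the double shuffle relations \cite{GKZ} say that the values of $S_k$
at the elements \eqref{eq:DS} are $\sum_{i+j=k-2}a^ib^j\zeta(k)$ and
$-a^{k-2}\zeta(k)$. So these elements have closed forms.

Conversely, let $x=\sum x_{a,b}[a,b]$ have a closed form.
Take linearly independent symbols $\ang{1},\ang{2},\ldots$, put $\ang{0}=0$ and
$\ang{-a}=\ang{a}$, and define a linear map $\sigma$ by
\[\sigma[a,b]=\ang{a}\otimes\ang{b}+\ang{b-a}\otimes(\ang{a}-\ang{b}).\]
The functionals $\phi_q$ separate the linear combinations of these symbols.
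Thus \eqref{eq:necessary} and \eqref{eq:partial} imply $\sigma x=0$.

Let $N$ be the largest base in $x$. If $N=0$, then $x$ is a multiple of $[0,0]$,
and we are done. Otherwise, the coefficients of $\ang{N}\otimes\ang{a}$,
$\ang{a}\otimes\ang{N}$ and $\ang{N}\otimes\ang{N}$ in $\sigma x$ give
\[x_{N,a}=0,\quad x_{a,N}=x_{N-a,N}\quad(0<a<N),\qquad x_{N,N}+x_{N,0}=x_{0,N}.\]
Hence we can remove the base $N$ by subtracting multiples of the elements
\eqref{eq:DS}. We conclude by induction on $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
Put $E(a_1,\ldots,a_r)=[a_1,\ldots,a_r]-[a_1,\ldots,a_{r-1},0]$.
The sum in question is $S_k(x)$ for $x=E(a_1,\ldots,a_r)$. If $r=2$, then
\[0=\sigma x=(\ang{a_2-a_1}-\ang{a_1})\otimes(\ang{a_1}-\ang{a_2}),\]
so $a_2=a_1$ or $a_2=2a_1$. From now on, let $r\geq 3$.

First suppose that $a_1<\cdots<a_r$.
Let $E_i$ be $E(a_1,\ldots,a_r)$ with the argument $a_i$ omitted.
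By \eqref{eq:partial},
\[-\partial_{1,1}x=\frac{E_1}{a_1}+\sum_{i=2}^r\frac{E_i-E_{i-1}}{a_i-a_{i-1}}
-\frac{E_r}{a_{r-1}}.\]
Every $\nu(E_i)$ is equal to the nonzero number $-\zeta(1,\ldots,1,2)$ of weight
$r-1$. So \eqref{eq:necessary} gives $a_1=a_{r-1}$, a contradiction.

Hence $(a_i)$ is not strictly increasing. A term of $Z_{0+}(x;t)$ with a pole of
order $r$ at $t_0>0$ would have $m_i=a_it_0$ for all $i$, which would force
$a_1<\cdots<a_r$. Thus all poles of $Z_{0+}(x;t)$ have order $<r$.
Now apply \eqref{eq:const} to \eqref{eq:top}. If $a$ were the largest base with
$\lambda_a\neq 0$, there would be a pole of order $r$ at $1/a$.
Therefore all $\lambda_a$ vanish, and $Z_\theta(x;t)=\nu(x)$ for generic $\theta$.

Take $\theta$ irrational and $t=\theta$. Define $\alpha,\beta\in(0,1]$ by
$\alpha\equiv(a_{r-1}-a_r)\theta$ and $\beta\equiv a_{r-1}\theta$ modulo $\Z$.
Then $\alpha\neq\beta$, and summation over the last variable gives
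\begin{equation}\label{eq:sign}
\nu(x)=\sum_{\substack{0<p_1<\cdots<p_{r-1}\\ p_i\in\Z-a_i\theta}}\
\sum_{m=0}^\infty
\frac{\beta-\alpha}{p_1\cdots p_{r-1}(p_{r-1}+m+\alpha)(p_{r-1}+m+\beta)}.
\end{equation}
So $\nu(x)$ is nonzero and has the sign of $\beta-\alpha$.
If $a_{r-1}\neq a_r$, replacing $\theta$ by $-\theta$ changes this sign.
Hence $a_{r-1}=a_r$ and $\alpha=1$.

If $a_1\nmid a_r$, let $\theta$ increase to $1/a_1$. The smallest value of $p_1$
tends to $0$, while $\beta$ stays away from $1$. So \eqref{eq:sign} is unbounded,
which is absurd. If $a_r\nmid a_1$, let $\theta$ increase to $1/a_r$.
Then $p_1$ stays away from $0$ and $\beta$ tends to $1$, so \eqref{eq:sign} tends
to $0$, which is again absurd. Therefore $a_1=a_r$.
\end{proof}

\end{document}
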